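\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\Real{\operatorname{Re}}

\begin{document}

\title{A measurement-induced Kerr interaction from optimally few cubic phase states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many cubic phase states are needed to induce the Kerr gate $e^{itN^2}$ by Gaussian operations, homodyne detection, and feedforward. For any strength $t$, and for inputs whose photon number decays exponentially on a scale $n$, we give a deterministic scheme with error $\epsilon$ that consumes $O(\log n+\log\log(1/\epsilon))$ such states. The error thus falls doubly exponentially with the number of ancillae. All ancillae are prepared offline, and $O(\log(n/\epsilon))$ decibels of squeezing suffice for them. For almost every $t$, including every nonzero rational $t$, we prove a matching lower bound, which holds even with arbitrary postselection. If only the mean photon number $E$ is bounded, the optimal deterministic count for these $t$ is $\Theta(\log(E/\epsilon))$.
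\end{abstract}

\maketitle

\section{Introduction}

A strong Kerr interaction would supply deterministic entangling gates for photons, but optical media provide only a weak one. Measurements offer a way around this \cite{KLM}. In the continuous-variable setting, the standard resource is the cubic phase state \cite{GKP}. One copy, together with homodyne detection and Gaussian feedforward, yields one cubic phase gate \cite{GKP,Miyata}. The cost of a measurement-induced Kerr gate is therefore naturally counted in cubic phase states.

Sefi, Vaibhav, and van Loock \cite{SVL}, building on Refs.~\cite{LB,SL}, decomposed a weak Kerr gate into four gates of cubic and quartic order. Their deterministic version takes ten teleportations, with ancillae that depend on earlier outcomes. To reach unit strength they repeat a higher-order decomposition 1000 times. Later work found exact decompositions for gates generated by commuting quadratures \cite{KA,KQ}, a class that does not contain the Kerr gate. Budinger, Furusawa, and van Loock \cite{BFL} combined these with a single Trotterization and obtained short circuits for controlled phase rotations and photonic entangling gates. The treatments of Kerr-type gates in Refs.~\cite{SVL,BFL,Douce,McGarry} all rest on product formulas, whose length at any fixed order grows as a power of the inverse error. A recent bosonic Solovay-Kitaev theorem \cite{Rudolph} gives lengths polynomial in the photon cutoff and in $\log(1/\epsilon)$, but it takes the Kerr gate as a primitive. We know of no earlier lower bound on the cubic cost of that gate.

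Here we show that the cost is of order $\log n+\log\log(1/\epsilon)$, where $n$ is the photon-number scale of the input. No product formula is used. We write the photon number into a pointer mode, with a crude calibration that leaves the photon number itself undisturbed. We then round the pointer coherently to an integer, apply the Kerr phase to that integer, and erase the pointer. For the converse, we show that a state made from $k$ cubic ancillae satisfies a differential equation of degree at most $2^{k+1}$, and that Kerr-evolved states stay away from the solutions of all equations of low degree.

Section~\ref{model} defines the model and states the theorem. Section~\ref{decomp} gives the decomposition, and Sec.~\ref{approx} constructs the two polynomials that it needs. Section~\ref{lower} proves the lower bounds, and Sec.~\ref{examples} treats examples. The Appendix bounds the squeezing.

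We set $[X,P]=i$, $a=(X+iP)/\sqrt2$, $N=a^\dag a$, and $K_t=e^{itN^2}$. By periodicity we may assume $|t|\le\pi$. The letter $C$ denotes absolute constants and $C_t$ denotes constants that depend only on $t$. Both may change from line to line.

\section{Measurement-based model}\label{model}

A cubic phase state of width $\Delta$ has the wave function
\begin{equation}
c_\Delta(y)=(\pi\Delta^2)^{-1/4}e^{iy^3-y^2/2\Delta^2}.
\end{equation}
Other cubic strengths follow by squeezing. A \emph{$k$-ancilla protocol} acts on the signal mode, $k$ cubic phase states, and finitely many vacuum modes. It applies a finite sequence of Gaussian unitaries and homodyne detections, each depending in any measurable way on the earlier outcomes, and keeps one mode. It is \emph{deterministic} if all outcomes are accepted. A \emph{heralded} protocol accepts a set of outcomes of positive probability, however small, and its output is renormalized.

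The \emph{error} on a set of inputs is the supremum of the trace distance between the output and $K_t\rho K_t^\dag$. Inputs may be entangled with a reference system. Following Ref.~\cite{UQC}, we consider
\begin{equation}
\mathcal S_n=\{\rho:\ \operatorname{Tr}(\rho\, e^{N/n})\le e\}.
\end{equation}
This set contains all states with at most $n$ photons. For $n\ge2$ it also contains the coherent state of amplitude 1.

We call $t$ \emph{Diophantine} if there are $0<\gamma\le1$ and $\tau\ge1$ with
\begin{equation}\label{dioph}
|\sin(th)|\ge\gamma h^{-\tau}\qquad(h=1,2,\dots).
\end{equation}
This holds unless $t/\pi$ is rational or a Liouville number, and so it holds for almost every $t$. Since $\pi$ is not a Liouville number \cite{Mahler}, it holds for every nonzero rational $t$.

\begin{theorem}
Let $n\ge2$, $E\ge1$, and $0<\epsilon\le1/10$.

(a) For every $t$ there is a deterministic $k$-ancilla protocol with error at most $\epsilon$ on $\mathcal S_n$ and
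\begin{equation}
k\le C\,[\log n+\log\log(1/\epsilon)].
\end{equation}
Its ancillae are fixed in advance and have widths between $(\epsilon/n)^C$ and $(n/\epsilon)^C$.

(b) If $t$ is Diophantine, every $k$-ancilla protocol with error at most $\epsilon$ on $\mathcal S_n$, even a heralded one, has
\begin{equation}\label{lowerbound}
k\ge\max\Big\{\frac{\log_2n}{12\tau},\ \frac{\log_2\ln(1/\epsilon)}{5}\Big\}-C_t.
\end{equation}

(c) On the inputs with mean photon number at most $E$, error $\epsilon$ is attained deterministically with $k\le C\log(E/\epsilon)$. If $t$ is Diophantine, every deterministic protocol with this error has $k\ge\log_2(E/\epsilon)/(12\tau)-C_t$.
\end{theorem}

The error in (c) is half the distance in the energy-constrained diamond norm \cite{Winter}.

We first recall gate teleportation \cite{GKP}. A Gaussian coupling maps $\psi(x)c_\Delta(y)$ to $\psi(x)c_\Delta(y+x)$. We measure $y$, obtain $m$, and apply the Gaussian correction $e^{-i(3mX^2+3m^2X)}$. On averaging over $m$, the result is $e^{iX^3}$ followed by multiplication of the density matrix by $e^{-(x-x')^2/4\Delta^2}$. This factor is a random kick $e^{i\xi X}$ with $\langle\xi^2\rangle=1/2\Delta^2$. The error is therefore at most
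\begin{equation}\label{teleerror}
\|X\psi\|/\Delta,
\end{equation}
and it tends to zero for every state as $\Delta\to\infty$. Gaussian conjugation turns $X$ into any nonconstant real affine combination of quadratures.

Next we build gates of high degree. The \emph{cost} of a real polynomial is the number of multiplications needed to evaluate it when affine combinations with real constant coefficients are free. For a complex polynomial we evaluate the real and imaginary parts together. A polynomial of cost $m$ can have degree $2^m$, by the repeated squaring familiar from cubic circuits \cite{CJMM}. The following lemma combines the known exact decomposition of the three-mode cubic gate \cite{KA,BFL} with Bennett's uncomputation \cite{Bennett}.

\begin{lemma}\label{phase}
Let $f$ be a real polynomial of cost $m$ in commuting quadratures. With $8m$ cubic ancillae, $e^{if}$ can be implemented deterministically with arbitrarily small error on any finite-dimensional space of inputs.
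\end{lemma}

\begin{proof}
Let $x$ denote the arguments of $f$. The $r$th multiplication is $y_r=A_rB_r$, where $A_r$ and $B_r$ are affine in $x,y_1,\dots,y_{r-1}$. Take a work mode with position $y_r$ and momentum $P_r$. The gate $e^{-iA_rB_rP_r}$ shifts $y_r$ by $A_rB_r$. It is a product of four commuting cubic gates, because
\begin{equation}
24ABP=\sum_{s,s'=\pm1}ss'(A+sB+s'P)^3 .
\end{equation}
Apply the $m$ shifts, then the Gaussian phase given by the final affine combination, and then the inverse shifts in reverse order. The whole circuit multiplies the wave function by $e^{iF(x,y)}$, where $F$ is a polynomial with $F(x,0)=f(x)$. As the work modes are squeezed towards $y=0$, this tends to $e^{if}$ by dominated convergence. Now teleport each cubic gate with $\Delta$ large enough. Both limits are uniform on a finite-dimensional input space.
\end{proof}

\section{Decomposing the Kerr gate}\label{decomp}

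Fix a photon cutoff $J\ge1$ and a power of two $\ell\ge8$ with $11J^2\ell e^{-\ell}\le1$. We use a vacuum mode $b$ and a pointer mode $(X_0,P_0)$, also in the vacuum.

\subsection{A rotation from three shears}

Put
\begin{equation}
\begin{split}
Z&=a+b^\dag=X_1+iX_2,\\
Y&=-i(a-b^\dag)=P_1+iP_2 .
\end{split}
\end{equation}
Then $(X_1,P_1)$ and $(X_2,P_2)$ are two independent canonical pairs. For complex $\zeta$ define
\begin{equation}\label{shears}
S(\zeta)=e^{\frac i2\Real(\bar\zeta Z^2)}\,e^{\frac i2\Real(\bar\zeta Y^2)}\,e^{\frac i2\Real(\bar\zeta Z^2)} .
\end{equation}
Each factor contains only commuting quadratures.

Conjugation by $U_\theta=e^{i\theta(N-b^\dag b)}$ multiplies both $Z$ and $Y$ by $e^{-i\theta}$. Hence $S(e^{i\theta})=U_{\theta/2}S(1)U_{-\theta/2}$. Conjugation by $S(1)$ maps $(X_1,P_1,X_2,P_2)$ to $(P_1,-X_1,-P_2,X_2)$, that is, $a$ to $-ib$ and $b$ to $-ia$. Hence $S(1)U_{-\theta/2}=U_{\theta/2}S(1)$, and
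\begin{equation}\label{rotation}
U_\theta=S(e^{i\theta})\,S(1)^\dag
\end{equation}
for every real $\theta$. When $b$ is in the vacuum, $U_\theta$ acts as $e^{i\theta N}$.

\subsection{Writing the photon number into the pointer}

Let $g=10\ell^2$, let $M$ be the power of two in $[Jg^2,2Jg^2)$, and put
\begin{equation}
\kappa=g/2M,\qquad \Theta(x)=2M\arctan(\kappa x).
\end{equation}
We let the pointer control the rotation through $W=U_{\Theta(X_0)}$. If the signal has $j$ photons, $W$ changes the pointer wave function $\varphi(x)=\pi^{-1/4}e^{-x^2/2}$ into $\varphi_j=e^{ij\Theta}\varphi$. The angle $\Theta(x)$ is only roughly equal to $gx$, but this is enough to separate the states $\varphi_j$.

\begin{lemma}\label{pointer}
For $0\le j\le J$, the probability of $|P_0-gj|>\ell$ in the state $\varphi_j$ is at most $14e^{-2\ell}$.
\end{lemma}

\begin{proof}
Let $\chi(x)=e^{ij(\Theta(x)-gx)}\varphi(x)$. For $w=x+iy$ with $|y|\le1$ we have $|1+\kappa^2w^2|\ge3/4$, and so
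\begin{equation}
j|\Theta'(w)-g|\le\tfrac43Jg\kappa^2(x^2+1)\le\tfrac14(x^2+1).
\end{equation}
Since $\Theta(x)-gx$ is real on the real axis, this gives $|\chi(x+iy)|\le\pi^{-1/4}e^{3/4-x^2/4}$ in the strip. Shifting the contour in the Fourier transform yields
\begin{equation}
\|e^{\pm P_0}\chi\|^2=\|\chi(\cdot\mp i)\|^2\le\sqrt2\,e^{3/2}<7 .
\end{equation}
Markov's inequality finishes the proof.
\end{proof}

\subsection{The seven-gate sequence}

We need one polynomial that imitates $e^{i\Theta}$ and one that rounds. Both are constructed in Sec.~\ref{approx}.

\begin{lemma}\label{circle}
For every power of two $M\ge1$ there is a complex polynomial $\zeta_M$ of cost $O(\log M+\log\ell)$ such that, for real $|v|\le1/2$,
\begin{equation}
|\zeta_M(v)|\le1,\qquad|\zeta_M(v)-e^{2iM\arctan v}|\le e^{-4\ell}.
\end{equation}
\end{lemma}

\begin{lemma}\label{round}
There is a real polynomial $R$ of cost $O(\log J+\log\ell)$ such that $|R(y)-j|\le11J^2\ell e^{-\ell}$ whenever $j\in\{0,\dots,J\}$ and $|y-j|\le1/(10\ell)$.
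\end{lemma}

The decomposition is
\begin{equation}\label{sequence}
\begin{split}
\widetilde K&=\widetilde W^\dag\,e^{itR(P_0/g)^2}\,\widetilde W,\\
\widetilde W&=S\big(\zeta_M(\kappa X_0)\big)\,S(1)^\dag .
\end{split}
\end{equation}
Apart from Gaussian factors, it consists of seven gates of the kind in Lemma~\ref{phase}, each of cost $O(\log J+\log\ell)$.

Let $\Psi$ be a unit vector with at most $J$ signal photons and with $b$ and the pointer in the vacuum. We claim that
\begin{equation}\label{total}
\|(\widetilde K-K_t)\Psi\|\le CJ^3\ell e^{-\ell}.
\end{equation}
Compare Eq.~\eqref{sequence} with the \emph{exact sequence} $W^\dag K_tW=K_t$, where $W$ is expanded by Eq.~\eqref{rotation}. The error is at most the sum of the errors of the seven gates, each evaluated on the state that reaches it in the exact sequence.

Consider one of the six shears, at a fixed pointer position $x$. The state reaching it arises from a state with at most $J$ photons through $S(1)^\dag$ and at most three shears with $|\zeta|=1$. Therefore $Z^\dag Z$ and $Y^\dag Y$ increase its norm by a factor $O(J)$. By Lemma~\ref{circle}, the region $|x|\le\ell$ contributes an error $O(Je^{-4\ell})$. The rest contributes at most $2e^{-\ell^2/2}$.

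For the central gate, the different signal photon numbers $j$ give orthogonal contributions. Where $|P_0-gj|\le\ell$, Lemma~\ref{round} applies and gives $|R^2-j^2|\le3J|R-j|$. With Lemma~\ref{pointer} we obtain
\begin{equation}
\big\|(e^{itR(P_0/g)^2}-e^{itj^2})\varphi_j\big\|\le33\pi J^3\ell e^{-\ell}+8e^{-\ell}.
\end{equation}
This proves Eq.~\eqref{total}.

Now take $J=\lceil n(1+2\ln(8/\epsilon))\rceil$. By Markov's inequality, a purification of any state in $\mathcal S_n$ is within trace distance $\epsilon/8$ of its normalized truncation to $J$ photons. Truncation therefore adds at most $\epsilon/4$ to the error. Let $\ell$ be the least admissible power of two for which Eq.~\eqref{total} is at most $\epsilon/2$. Then $\ell=O(\log(J/\epsilon))$. By Lemma~\ref{phase}, a total error $\epsilon$ is reached with
\begin{equation}
k=O(\log J+\log\ell)=O\big(\log n+\log\log(1/\epsilon)\big).
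\end{equation}
This is part (a), except for the widths, which are treated in the Appendix. The choice $J=\lceil64E/\epsilon^2\rceil$ gives the upper bound in part (c).

\section{Approximating the rotation and rounding functions}\label{approx}

\subsection{Points on the circle}

For $s\ge2$, the geometric series gives
\begin{equation}
(1+iv)\prod_{r=0}^{s-1}\big(1+(iv)^{2^r}\big)=e^{2i\arctan v}\,(1-v^{2^s}).
\end{equation}
Let $\zeta_M$ be the $M$th power of this polynomial, computed by $\log_2M$ squarings. For $|v|\le1/2$ its modulus is at most 1, and its error is at most $M2^{-2^s}$. The least $s$ with $2^s\ge6\ell+\log_2M$ proves Lemma~\ref{circle}.

\subsection{Recovering an angle}

The next tool rests on the classical Landen identities for theta functions, which also underlie the fast algorithms for elementary functions of Brent and Salamin \cite{Brent,Borwein}. We include a proof of the form we need, which uses no divisions or square roots of variables.

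\begin{lemma}\label{angle}
There is a real polynomial $\Lambda$ in the real and imaginary parts of $\zeta$, of cost $O(\log\ell)$, such that $|\Lambda(\zeta)-u|\le e^{-\ell}$ whenever $u$ is real, $|u|\le1/\ell$, $|\zeta|\le1$, and $|\zeta-e^{iu}|\le e^{-4\ell}$.
\end{lemma}

\begin{proof}
Let $A_\sigma(u)$ and $B_\sigma(u)$ be the sums of $e^{-\sigma j^2+iju}$ over the even and the odd integers $j$, respectively. Summing over $j+j'$ and $j-j'$ in the products gives
\begin{equation}
\begin{split}
A_\sigma(u)^2+B_\sigma(u)^2&=A_{\sigma/2}(u)A_{\sigma/2}(0),\\
2A_\sigma(u)B_\sigma(u)&=B_{\sigma/2}(u)B_{\sigma/2}(0).
\end{split}
\end{equation}
The ratios $\alpha_\sigma=A_\sigma(u)/A_\sigma(0)$ and $\beta_\sigma=B_\sigma(u)/B_\sigma(0)$ thus obey
\begin{equation}\label{landen}
\alpha_{\sigma/2}=\mu_\sigma\alpha_\sigma^2+(1-\mu_\sigma)\beta_\sigma^2,\qquad
\beta_{\sigma/2}=\alpha_\sigma\beta_\sigma .
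\end{equation}
Here $\mu_\sigma=A_\sigma(0)^2/[A_\sigma(0)^2+B_\sigma(0)^2]$ does not depend on $u$. The map in Eq.~\eqref{landen} has cost at most 3, preserves $[-1,1]^2$, and is 2-Lipschitz there in the maximum norm.

At $\sigma=\ell$, the pair $(\alpha_\sigma,\beta_\sigma)$ is within $5e^{-4\ell}$ of $(1,\cos u)$. At $\sigma=1/(4\ell)$, Poisson summation gives
\begin{equation}
\alpha_\sigma=\frac{\sum_{r\in\mathbb Z}e^{-\ell(u-\pi r)^2}}{\sum_{r\in\mathbb Z}e^{-\ell\pi^2r^2}},
\end{equation}
which for $|u|\le1$ is within $3e^{-4\ell}$ of $G(u)=e^{-\ell u^2}$. Let $\Gamma(c)$ be the first component after the $\log_2(4\ell^2)$ steps between these two values of $\sigma$, started from $(1,c)$. If $|c|\le1$, $|u|\le1$, and $|c-\cos u|\le e^{-4\ell}$, then
\begin{equation}
|\Gamma(c)-G(u)|\le(24\ell^2+3)e^{-4\ell}\le e^{-3\ell}.
\end{equation}

Put $h=e^{-\ell}$, $\Gamma_0=\Gamma(\Real\zeta)$, and $\Gamma_1=\Gamma(\Real(e^{-ih}\zeta))$. These are within $h^3$ of $G(u)$ and $G(u-h)$, and $3/4\le\Gamma_0\le1$. Define
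\begin{equation}\label{Lambda}
\begin{split}
\Lambda&=\frac{\Gamma_1-\Gamma_0}{2\ell h}\prod_{0\le r<\log_2\ell}\big(1+(1-\Gamma_0)^{2^r}\big)\\
&=\frac{\Gamma_1/\Gamma_0-1}{2\ell h}\,\big(1-(1-\Gamma_0)^\ell\big).
\end{split}
\end{equation}
We have $G(u-h)/G(u)=e^{w}$ with $w=2\ell hu-\ell h^2$ and $|w|\le3h$. Since $0\le e^w-1-w\le w^2$, the number $(e^w-1)/(2\ell h)$ is within $h/2$ of $u$. Also $|\Gamma_1/\Gamma_0-e^w|\le3h^3$. Hence $|\Lambda-u|\le h/2+h^2+4^{-\ell}\le h$.
\end{proof}

\subsection{Rounding by counting turns}

We can now prove Lemma~\ref{round}. Let $Q$ be the power of two in $[32J^2\ell,64J^2\ell)$. Put $v=\pi y/Q$, $u=2\arctan v$, and $u'=Qu-2\pi j$. From $|y|\le2J$ and $|\arctan v-v|\le|v|^3/3$ we get
\begin{equation}
|u|\le\frac{4\pi J}{Q}\le\frac1\ell,\qquad
|u'|\le\frac{2\pi}{10\ell}+\frac{16\pi^3J^3}{3Q^2}\le\frac1\ell .
\end{equation}
By Lemma~\ref{circle}, $\zeta_1(v)$ approximates $e^{iu}$, and $\zeta_Q(v)$ approximates $e^{iQu}=e^{iu'}$. Define
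\begin{equation}
R(y)=\frac{Q\,\Lambda(\zeta_1(v))-\Lambda(\zeta_Q(v))}{2\pi}.
\end{equation}
The deviation of $y$ from $j$ cancels exactly in $Qu-u'=2\pi j$. Lemma~\ref{angle} therefore gives
\begin{equation}
|R(y)-j|\le\frac{Q+1}{2\pi}e^{-\ell}\le11J^2\ell e^{-\ell}.
\end{equation}
The cost is $O(\log Q+\log\ell)$, as required.

\section{Lower bounds, with and without postselection}\label{lower}

\subsection{A differential equation for the output}

The following dimension count is of the kind used in the theory of holonomic functions \cite{Zeilberger}.

\begin{lemma}\label{ode}
Suppose that a heralded $k$-ancilla protocol maps a pure Gaussian input to within trace distance $\epsilon$ of a pure state $T$. Put $D=2^{k+1}$. Then there are a unit Schwartz vector $\psi$ and a nonzero operator $L=\sum_{p+q\le D}c_{pq}a^{\dag p}a^q$ with
\begin{equation}
L\psi=0,\qquad|\langle T|\psi\rangle|^2\ge1-2\epsilon .
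\end{equation}
\end{lemma}

\begin{proof}
Measure the discarded modes by homodyne detection as well. The output is then a mixture of pure conditional states, and one of them has fidelity at least $1-\epsilon$ with $T$. Fix its outcomes. The protocol becomes a composition $\mathcal K$ of Gaussian unitaries and restrictions of coordinates to fixed values. This map is continuous between Schwartz spaces.

Convolve each cubic wave function with a narrow Gaussian. By continuity, the fidelity of the new output $\psi$ stays above $1-2\epsilon$. The map $\mathcal K$ sends a product of Gaussians centered at $y_1,\dots,y_k$, together with the other Gaussian inputs, to the exponential of a quadratic polynomial in $(x,y)$. The Schwartz seminorms of this function of $x$ grow at most polynomially in $y$. Thus $\psi=I[1]$, where
\begin{equation}
I[f](x)=\int d^ky\,f(x,y)\,e^{i\sum_ry_r^3+\phi(x,y)}
\end{equation}
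and $\phi$ is a complex polynomial of degree at most 2. The Gaussian envelopes of the ancillae are included in $\phi$. They justify differentiation under the integral and integration by parts for every polynomial $f$.

Integration by parts gives
\begin{equation}
3i\,I[y_r^2f]=-I[\partial_{y_r}f+f\,\partial_{y_r}\phi],
\end{equation}
and the polynomial on the right has lower degree than $y_r^2f$. By induction, every $I[f]$ with $\deg f\le D$ lies in the span of the $2^k(D+1)$ functions $I[x^py_1^{e_1}\cdots y_k^{e_k}]$ with $p\le D$ and $e_r\in\{0,1\}$.

Applying $x$ or $\partial_x$ to $I[f]$ raises the degree of $f$ by at most one. The span therefore contains all $(D+1)(D+2)/2$ functions $x^p\partial_x^q\psi$ with $p+q\le D$. Since $D+2>2^{k+1}$, they satisfy a linear relation. Normal ordering of this relation gives $L$.
\end{proof}

In the rest of this section, $t$ satisfies Eq.~\eqref{dioph}.

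\subsection{Dependence on the error}\label{lowereps}

Let $T$ be $K_t$ applied to the coherent state of amplitude 1. Normalize $L$ so that $\sum|c_{pq}|^2=1$. With $(j)_p=j(j-1)\cdots(j-p+1)$ and $h=q-p$, the Fock amplitudes of $LT$ are
\begin{equation}\label{fock}
\bra jL\ket T=\frac{e^{itj^2-1/2}}{\sqrt{j!}}\sum_{p,h}c_{p,p+h}\,e^{ith^2}\,(j)_p\,e^{2ithj}.
\end{equation}
Put $H=(D+1)(2D+1)$. Let $V$ be the $H\times H$ matrix with entries $(j)_pe^{2ithj}$, rows $0\le j<H$, and columns $0\le p\le D$, $|h|\le D$. The confluent Vandermonde formula and Eq.~\eqref{dioph} give
\begin{equation}
\begin{split}
|\det V|&=\prod_{p=0}^Dp!^{\,2D+1}\prod_{h<h'}|2\sin t(h'-h)|^{(D+1)^2}\\
&\ge\big(\gamma(2D)^{-\tau}\big)^{H^2}.
\end{split}
\end{equation}
Also $\|V\|\le H^{D+1}$. The least singular value of $V$ is at least $|\det V|/\|V\|^{H-1}$, which is at least $e^{-C_tD^5}$.

Let $\Pi$ project onto fewer than $H$ photons. Equation~\eqref{fock} now gives $\|\Pi LT\|\ge e^{-C_tD^5}$. On the other hand, $\|\Pi L\|\le(D+1)(H+D)^{D/2}$. For a suitable phase of $\psi$ in Lemma~\ref{ode} we have $\|T-\psi\|\le2\sqrt\epsilon$, and $\Pi LT=\Pi L(T-\psi)$. It follows that $\ln(1/\epsilon)\le C_tD^5$. This is the second bound in Eq.~\eqref{lowerbound}.

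\subsection{Dependence on the photon number}\label{lowern}

Here we distinguish $\psi$ from the target by heterodyne detection, whose outcome $z$ has density $|\langle z|\psi\rangle|^2/\pi$. A solution of a low-degree equation occupies a thin part of phase space.

\begin{lemma}\label{thin}
For $\psi$ and $L$ as in Lemma~\ref{ode}, there is a set $\mathcal B\subset\mathbb C$ of heterodyne probability at least $15/16$ whose area inside each disk $|z|\le\varrho$ is at most $40D^3\varrho$.
\end{lemma}

\begin{proof}
Let $s_r(z)=\partial_z^r\sum c_{pq}\bar z^pz^q$. Let $f_r(z)=\bra r\mathcal D(z)^\dag\ket\psi$, where $\mathcal D$ is the displacement operator and $\ket r$ is a Fock state. Each $f_r$ has unit norm for the measure $d^2z/\pi$. Expanding $L$ in powers of $a-z$ gives
\begin{equation}
0=\bra zL\ket\psi=\sum_{r=0}^D\frac{s_r(z)f_r(z)}{\sqrt{r!}} .
\end{equation}
Let $\mathcal B$ consist of the zeros of $s_0$, which form a null set, and the points where $|s_{r+1}|>|s_r|/5$ for some $r<D$. Outside $\mathcal B$ we have $|f_0|\le\sum_{r\ge1}5^{-r}|f_r|$. The norm of $f_0$ there is at most $1/4$, which proves the probability bound.

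Write $z=x+iy$. If $|\partial_zs_r|>|s_r|/5$, the same inequality holds for $\partial_x$ or for $\partial_y$. On a horizontal line where $s_r$ is not identically zero, $\partial_xs_r/s_r$ is a sum of at most $D$ terms $1/(x-x_m)$ over the complex roots. The inequality for $\partial_x$ then forces $x$ to lie within $5D$ of a root. This leaves a length of at most $10D^2$. Vertical lines are treated alike. Integrating across the disk and summing over $r$ and both directions gives $40D^3\varrho$.
\end{proof}

As input we take the squeezed vacuum
\begin{equation}\label{squeezed}
(1-\lambda^2)^{1/4}\sum_{j\ge0}\frac{\lambda^j\sqrt{(2j)!}}{2^jj!}\ket{2j},\qquad\lambda=e^{-2/n}.
\end{equation}
It has $\langle e^{N/n}\rangle=\sqrt{1+e^{-2/n}}$, so it lies in $\mathcal S_n$. Its mean photon number is at most $n/4$. Its image $T$ under $K_t$ satisfies
\begin{equation}\label{husimi}
|\langle z|T\rangle|^2=\sqrt{1-\lambda^2}\;e^{-(1-\lambda)|z|^2}\,|\mathbb E\,\omega_j|^2 .
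\end{equation}
Here $\omega_j=e^{4itj^2-2ij\arg z}$, and $j$ is a Poisson variable with mean $\nu=\lambda|z|^2/2$.

We bound this average by van der Corput's differencing. Shifting the Poisson distribution by one changes it by $\mathbb E|1-j/\nu|\le\nu^{-1/2}$ in the 1-norm. Replacing $\omega_j$ by the mean of $\omega_j,\dots,\omega_{j+w-1}$ therefore changes the average by at most $w\nu^{-1/2}$. For two shifts that differ by $d$, the correlation has modulus
\begin{equation}
|\mathbb E\,e^{8itdj}|=e^{-2\nu\sin^2(4td)} .
\end{equation}
The Cauchy-Schwarz inequality and Eq.~\eqref{dioph} then give
\begin{equation}
|\mathbb E\,\omega_j|\le\frac{w}{\sqrt\nu}+\Big(\frac1w+e^{-2\nu\gamma^2(4w)^{-2\tau}}\Big)^{1/2}.
\end{equation}
For $\nu\ge1$, the choice $w=\lceil\nu^{1/(4\tau)}\rceil$ yields $|\mathbb E\,\omega_j|^2\le C_t\nu^{-1/(4\tau)}$. For $\nu<1$ this bound is trivial. Since $1-\lambda^2\le4/n$, $1-\lambda\ge1/n$, and $\lambda\ge1/e$, Eq.~\eqref{husimi} becomes
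\begin{equation}
|\langle z|T\rangle|^2\le C_t\,n^{-1/2}|z|^{-1/(2\tau)}e^{-|z|^2/n}.
\end{equation}

Split $\mathcal B$ along the annuli $2^{r-1}\sqrt n<|z|\le2^r\sqrt n$ with $r\in\mathbb Z$. By the area bound, its heterodyne probability in the state $T$ is at most
\begin{equation}
C_tD^3n^{-1/(4\tau)}\sum_{r\in\mathbb Z}2^{r(1-1/(2\tau))}e^{-4^{r-1}},
\end{equation}
and the sum converges. The trace distance between $T$ and $\psi$ is at most $\sqrt{2\epsilon}<1/2$, so this probability is at least $7/16$. Hence $n^{1/(4\tau)}\le C_tD^3$. This is the first bound in Eq.~\eqref{lowerbound}, and part (b) is proved.

\subsection{Bounded mean photon number}

Put $n=2E/(5\epsilon)\ge4$. Feed a deterministic protocol with the state \eqref{squeezed} with probability $10\epsilon$ and with the vacuum otherwise, and record the choice in the reference system. The mean photon number is at most $10\epsilon n/4=E$. An error of at most $\epsilon$ on this input implies an error of at most $1/10$ on the state \eqref{squeezed}. Section~\ref{lowern} used no other input, so it gives $k\ge\log_2n/(12\tau)-C_t$. This completes part (c).

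\section{Examples}\label{examples}

The strong-interaction test in Ref.~\cite{SVL} is $t=1$ on the coherent state of amplitude 1. This strength is Diophantine, and this input is the one used in Sec.~\ref{lowereps}. The optimal number of cubic ancillae for that very task is therefore $\Theta(\log\log(1/\epsilon))$. The same holds for the weak gate with $t=10^{-3}$. In both cases postselection saves at most a constant factor as $\epsilon\to0$.

The nonlinear sign gate \cite{KLM} flips the sign of $\ket2$ and fixes $\ket0$ and $\ket1$. On these states it equals $K_{\pi/2}e^{-i\pi N/2}$. By part (a), it can be implemented deterministically with $O(\log\log(1/\epsilon))$ cubic ancillae.

For the cross-Kerr gate $e^{itNN'}$, we give each signal mode its own pointer and use the central gate $e^{itR(P_0/g)R(P_0'/g)}$. The estimates of Sec.~\ref{decomp} change only by constant factors, so the count in part (a) still holds when both modes satisfy the constraint $\mathcal S_n$.

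\section{Summary and Conclusion}

A Kerr gate of any strength can be written as seven quadrature gates, which together consume $O(\log n+\log\log(1/\epsilon))$ cubic phase states. The scheme is deterministic. It needs no quartic ancillae and no ancillae that depend on measurement outcomes. For every Diophantine strength, no Gaussian protocol with feedforward and postselection can improve either term by more than a constant factor.

The lower bounds do not cover the null set of strengths for which $t/\pi$ is rational or a Liouville number. This set includes the sign gate, whose optimal cost remains open. We have also assumed lossless Gaussian operations with exact parameters, and we have not optimized the constants. At modest accuracy, the short circuits of Refs.~\cite{SVL,BFL} may well be cheaper.

\appendix*

\section{Bounding the squeezing of the ancillae}

We make the limits in Lemma~\ref{phase} quantitative for the gates of Eq.~\eqref{sequence}. Write $B$ for any bound of the form $(Je^\ell)^C$. With $J$ and $\ell$ as chosen in Sec.~\ref{decomp}, we have $B\le(n/\epsilon)^C$. It suffices to realize each gate with error $O(e^{-\ell})$ on its input in the exact sequence, since such errors can be absorbed into the constant of Eq.~\eqref{total}.

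In each of these inputs, every quadrature has root-mean-square value at most $B$. This is because $|\Theta'|\le g$ and the exact shears have bounded coefficients. Apply a smooth cutoff with bounded gradient. For a shear, it restricts to $|X_0|\le2\ell$ and to $|Z|\le B$ or $|Y|\le B$. For the central gate, it restricts to $|P_0|\le2gJ$. By the Gaussian decay of $\varphi$, Chebyshev's inequality, and Lemma~\ref{pointer}, the cutoff changes the state by $O(e^{-\ell})$. It also preserves the root-mean-square bounds.

On these regions the arguments $v$ of Sec.~\ref{approx} satisfy $|v|\le1/2$. Hence $|\zeta|\le1$, the iterates of Eq.~\eqref{landen} lie in $[-1,1]^2$, and $\Gamma_0\in[0,1]$. Each of the $m=O(\log J\ell)$ multiplications involves a bounded number of earlier values. These values and their coefficients are $O(1)$, with two kinds of exception. In the $O(\log\ell)$ steps that form the product in Eq.~\eqref{Lambda}, they are at most $\ell$. In $O(1)$ further steps, and in the final phase, they are at most $B$. Within unit distance of the exact values, the Lipschitz constants of all shifts and inverse shifts therefore have a product of at most
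\begin{equation}
C^m(C\ell)^{O(\log\ell)}B,
\end{equation}
which is again of the form $B$.

Give the work modes width $\delta$, and cut them off smoothly between $\ell\delta$ and $2\ell\delta$. Since $m=O(\ell)$, this changes the state by $O(e^{-\ell})$. For a sufficiently small $\delta$ of the form $1/B$, all values stay within unit distance of the exact ones, and $|F-f|\le e^{-\ell}$.

By the chain rule, all positions and momenta then have root-mean-square values of the form $B$ between consecutive shifts. The four cubic gates of a shift commute with the four quadratures on which they act, so the bounds on these quadratures hold within a shift as well. By Eq.~\eqref{teleerror}, the teleportations add an error of at most $8mB/\Delta$. A width $\Delta$ of the form $B$ makes this $O(e^{-\ell})$. All widths thus lie between $(\epsilon/n)^C$ and $(n/\epsilon)^C$, as stated in part (a).

\end{document}
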